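# A short proof that no surface simply realizes every rotation system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul, Salazar and Weinberger proved that for every compact orientable surface there is a rotation system that does not arise from a simple drawing in that surface. We give a one-page proof. Take the rotation system of a convex drawing of $K_n$ and reverse the rotation at one vertex. Euler's formula, the pigeonhole principle and one parity check show that this system has no simple drawing in genus $g$ once $n\ge 4^g+3$.

## 1. Introduction

Let $\Sigma_g$ be the closed oriented surface of genus $g$. It is enough to consider closed surfaces, since boundary components can be capped with disks.

In a *drawing* of a graph in $\Sigma_g$, vertices are distinct points and edges are Jordan arcs containing no vertices other than their ends. Two edges have finitely many common points, each a common end or a proper crossing, and no three edges cross at one point. The drawing is *simple* if any two edges have at most one common point. In particular, adjacent edges of a simple drawing do not cross.

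A *rotation system* prescribes a cyclic order of the neighbours of each vertex of a graph. It is *complete* if the graph is complete. A drawing *realizes* it if the edges leave each vertex clockwise in the prescribed order.

### Previous work

The realizability of rotation systems by simple drawings in surfaces was raised by Archdeacon [1]. Paul, Salazar and Weinberger proved the following.

**Theorem 1** ([7]). *For every compact orientable surface $\Sigma$, there is a rotation system that is not realized by any simple drawing in $\Sigma$.*

Their proof is the only one I know of. It splits into three parts, according to whether certain 4-cycles cross themselves zero times, once or twice. It uses induction on the genus with surgery, repeated applications of Ramsey's theorem for graphs and 3-uniform hypergraphs, and face tracing in several families of embedded graphs. The last part has 64 cases, handled in three groups.

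Let $f(g)$ be the least number of vertices of a complete rotation system with no simple drawing in $\Sigma_g$. The proof in [7] gives a multiply exponential upper bound on $f(g)$, and the authors ask whether $f(g)=O(2^g)$.

### What is new

Let $R_n$ be the complete rotation system on $\{1,\dots,n\}$ in which **vertex $1$ sees the other vertices in decreasing cyclic order, and every other vertex sees the others in increasing cyclic order.**

**Theorem 2.** *If $n\ge 4^g+3$, then in every drawing of $K_n$ in $\Sigma_g$ that realizes $R_n$, some two adjacent edges cross. In particular, no simple drawing in $\Sigma_g$ realizes $R_n$.*

This implies Theorem 1. It is stronger in two ways: it gives $f(g)\le 4^g+3$, and it allows non-adjacent edges to cross any number of times. The proof, in Section 2, needs no Ramsey theory, surgery or case analysis, and it uses no result of [7].

Section 3 is a supplement, not needed for Theorems 1 and 2. It combines our parity check with a theorem of Przytycki to obtain $f(g)=O(g^3)$, which answers the question above.

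### Sources of the ideas

The system $R_n$ is the system $\Pi_{n-1}$ of [7] with its vertex $r$ deleted, so Theorem 2 also covers the original example. Looking at 4-cycles through two fixed vertices, and at an edge that cannot cross such a cycle, is an idea from [7]. Our parity check is a version of the known parity condition for rotation systems of $K_4$ in the plane; see [5, Section 3.5].

Step 1 below is the pigeonhole principle for mod 2 homology classes, written in elementary terms. Mod 2 homology is a standard tool for drawings in surfaces [2, 3], and pigeonholing homology classes is used to prove non-embeddability in [4].

## 2. Proof of Theorem 2

We use two textbook facts about a connected graph with $V$ vertices and $E$ edges, parallel edges allowed (see [6] for background).

* Call a set of edges *even* if every vertex meets an even number of its edges. The even sets form a group of order $2^{E-V+1}$ under symmetric difference. Indeed, each set of edges outside a fixed spanning tree extends by tree edges to exactly one even set.
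* (Euler's formula.) If the graph is embedded in $\Sigma_g$ with $F$ faces, not necessarily disks, then $V-E+F\ge 2-2g$.

Suppose that $n\ge 4^g+3$, and that some drawing in $\Sigma_g$ realizes $R_n$ with no crossing between adjacent edges. Call a cycle $C$ of $K_n$ *bounding* if the regions of $\Sigma_g\setminus C$ can be coloured $0$ and $1$ so that the colour changes whenever one steps across an edge of $C$. The cycle is allowed to cross itself.

For $3\le i<j\le n$, let $C_{ij}$ be the 4-cycle $1\to i\to 2\to j\to 1$.

**Step 1. Some $C_{ij}$ is bounding.**

Turn every crossing into a vertex. This gives a connected graph embedded in $\Sigma_g$, say with $V$ vertices, $E$ edges and $F$ faces.

Given a colouring of the faces with $0$ and $1$, its *border* is the set of edges whose two sides have different colours. A border is even, because the colour changes an even number of times as we go around a vertex. Adding colourings mod 2 corresponds to taking the symmetric difference of their borders, and only the two constant colourings have empty border. So the borders form a subgroup of order $2^{F-1}$ in the group of even sets. Its index is
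$$2^{(E-V+1)-(F-1)}=2^{\,2-(V-E+F)}\le 4^g .$$

Each triangle $\{1,2,k\}$, for $3\le k\le n$, gives an even set. There are $n-2>4^g$ such triangles, so two of them, say for $k=i$ and $k=j$ with $i<j$, lie in the same coset. Their symmetric difference is $C_{ij}$. Thus $C_{ij}$ is a border, and so it is bounding.

**Step 2. No $C_{ij}$ is bounding.**

Suppose that $C=C_{ij}$ is bounding, and fix a colouring that shows this. Each of the two *diagonals* $12$ and $ij$ is adjacent to all four edges of $C$. Hence it does not cross $C$, and it runs inside a single region. Let $x$ be the colour along $12$, and let $y$ be the colour along $ij$. We compute with colours mod 2.

Walk along $C$ in the order $1,i,2,j$. At each vertex, the diagonal leaves to our right if the clockwise order there is (previous vertex, next vertex, opposite vertex). Otherwise it leaves to our left. The definition of $R_n$ and the inequalities $1<2<i<j$ give the following table, in which each cyclic order is written starting from the previous vertex.

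| vertex | previous | next | clockwise order | diagonal leaves to the | colour on our right |
|:-:|:-:|:-:|:-:|:-:|:-:|
| $1$ | $j$ | $i$ | $(j,i,2)$ | right | $x$ |
| $i$ | $1$ | $2$ | $(1,2,j)$ | right | $y$ |
| $2$ | $i$ | $j$ | $(i,j,1)$ | right | $x$ |
| $j$ | $2$ | $1$ | $(2,i,1)$ | left | $y+1$ |

As we walk, the colour on our right changes exactly when we cross another edge of $C$. Among the edges of $C$, the opposite edges $1i$ and $2j$ can cross only each other. Say they cross $t$ times. Walking from $1$ to $i$, and from $2$ to $j$, we get
$$x+t\equiv y \qquad\text{and}\qquad x+t\equiv y+1 \pmod 2 ,$$
which is impossible.

Steps 1 and 2 contradict each other. This proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 3. Supplement: a polynomial bound

Step 2 does not use the lower bound on $n$. For simple drawings, we can replace Step 1 by the following result, which is the upper bound in [8, Theorem 1.5] for $k=2$. An *arc* on a punctured surface runs from a puncture to a puncture. It is *essential* if it is not homotopic into a neighbourhood of a puncture.

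**Theorem** (Przytycki). *There is an absolute constant $c$ with the following property. On a connected oriented punctured surface of finite type with Euler characteristic $\chi<0$, every set of essential simple arcs that are pairwise non-homotopic and pairwise intersect at most twice has at most $c|\chi|^3$ members.*

**Corollary 3.** *If $g\ge1$ and a simple drawing in $\Sigma_g$ realizes $R_n$, then $n\le 8cg^3+2$. Hence $f(g)=O(g^3)$.*

*Proof.* Puncture $\Sigma_g$ at the vertices $1$ and $2$, so that $\chi=-2g$. For $3\le k\le n$, the path $P_k$ given by $1\to k\to 2$ is a simple arc. It is essential because it joins distinct punctures. Two such arcs $P_i$ and $P_j$ meet only where $1i$ crosses $2j$ or where $1j$ crosses $2i$, so they meet at most twice.

Suppose that $P_i$ and $P_j$ are homotopic, with $i<j$. Then the closed curve $C_{ij}$ is contractible in $\Sigma_g$. Since mod 2 intersection numbers are homotopy invariant, every closed curve in general position crosses $C_{ij}$ an even number of times. Fix a base point off $C_{ij}$. Colour each region of $\Sigma_g\setminus C_{ij}$ by the parity of the number of times a path from the base point to that region crosses $C_{ij}$. This parity does not depend on the path, so $C_{ij}$ is bounding, contrary to Step 2.

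The $n-2$ arcs are therefore pairwise non-homotopic, and Przytycki's theorem gives $n-2\le c(2g)^3$. $\blacksquare$

## References

1. D. Archdeacon, Problems in topological graph theory: questions I can't answer, *Yokohama Math. J.* 47 (1999), 89–92.
2. G. Cairns and Y. Nikolayevsky, Bounds for generalized thrackles, *Discrete Comput. Geom.* 23 (2000), 191–206.
3. R. Fulek and J. Kynčl, The $\mathbb Z_2$-genus of Kuratowski minors, *Discrete Comput. Geom.* 68 (2022), 425–447. arXiv:1803.05085.
4. X. Goaoc, I. Mabillard, P. Paták, Z. Patáková, M. Tancer and U. Wagner, On generalized Heawood inequalities for manifolds: a van Kampen–Flores-type nonembeddability result, *Israel J. Math.* 222 (2017), 841–866. arXiv:1610.09063.
5. J. Kynčl, Improved enumeration of simple topological graphs, *Discrete Comput. Geom.* 50 (2013), 727–770. arXiv:1212.2950.
6. B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.
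7. R. Paul, G. Salazar and A. Weinberger, Rotation systems and simple drawings in surfaces, *Electron. J. Combin.* 31(2) (2024), P2.53. arXiv:2207.00312. The description in Section 1 follows the arXiv version.
8. P. Przytycki, Arcs intersecting at most once, *Geom. Funct. Anal.* 25 (2015), 658–670. arXiv:1402.1570.
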